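\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\tc}{\mathsf{TC}}
\DeclareMathOperator{\secat}{\mathsf{secat}}
\DeclareMathOperator{\cat}{\mathsf{cat}}
\DeclareMathOperator{\cd}{\mathsf{cd}}
\DeclareMathOperator{\zcl}{\mathsf{zcl}}

\begin{document}

\title{Parametrised motion planning on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
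Cohen, Farber and Weinberger computed the parametrised topological complexity of collision-free motion of $n$ labelled robots among $m$ labelled obstacles in $\R^3$. We replace Euclidean space by a manifold and allow objects to be indistinguishable. We find the exact complexity, for any number of stops, on the plane, the annulus, the torus and all finite type surfaces of negative Euler characteristic, and on the sphere when one obstacle is distinguished. In particular, the braid group $B_n$ has topological complexity $2n-3$. For labelled robots in any manifold of dimension at least three, we show that the complexity is $m+O(1)$ as $m$ grows. We compute it exactly in Euclidean spaces with indistinguishable obstacles and in many products $N\times\R$.
\end{abstract}

\keywords{parametrised topological complexity, configuration spaces, surface braid groups}
\subjclass[2020]{55M30, 55R80, 20F36, 70Q05}

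\maketitle

\section{Introduction}

A parametrised motion planner receives the external conditions of a system as part of its input. Cohen, Farber and Weinberger \cite{CFW1} introduced the invariant which measures the unavoidable discontinuity of such a planner. Their main theorem says that for $n$ robots in $\R^3$, or in any $\R^d$ with $d\ge3$ odd, avoiding $m\ge2$ point obstacles of unknown position, this invariant is $2n+m-1$. For even $d$ it is $2n+m-2$ \cite{CFW2}. Farber and Paul \cite{FP1,FP2} showed that the values become $rn+m-1$ and $rn+m-2$ when the robots must visit $r$ prescribed configurations; see \cite{DPS} for a further variant.

All these results concern labelled objects in Euclidean space. Consider instead a team of vehicles of a few types, working on a curved surface or flying above it, among identical obstacles. The ambient space now has topology of its own, and objects of the same type are interchangeable. We model this by \emph{colouring} the robots and the obstacles: robots of the same colour are indistinguishable, and so are obstacles of the same colour. Objects are \emph{labelled} if their colours are all different. Fix $r\ge2$ and write $\tau(M;m,n)$ for the $r$-th sequential parametrised topological complexity of the motion of $n\ge1$ robots among $m\ge0$ obstacles in a manifold $M$ (Definition \ref{def}).

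Our first result concerns surfaces.

\begin{theorem}\label{thm:surf}
Let $S$ be the interior of a compact connected surface and let $m+n\ge2$. For every colouring of the robots and the obstacles, $\tau(S;m,n)$ is as follows.
\begin{center}
\begin{tabular}{l|c|c}
$S$ & $m\ge1$ & $m=0$\\ \hline
plane & $rn+m-2$ & $rn-r-1$\\
annulus & $rn+m-1$ & $rn-1$\\
torus & $rn+m-1$ & $rn+r-2$\\
noncompact, $\chi(S)<0$ & $rn+m$ & $rn$\\
closed, $\chi(S)<0$ & $rn+m+1$ & $rn+r$
\end{tabular}
\end{center}
The last two rows include nonorientable surfaces. If $m+n\ge3$ and some obstacle is the only one of its colour, then $\tau(S^2;m,n)=\tau(\R^2;m-1,n)$.
\end{theorem}

In the column $m\ge1$, the plane was known for labelled objects \cite{CFW2,FP2}, and for labelled robots among indistinguishable obstacles with $r=2$ \cite{AD}. The column $m=0$ gives the ordinary sequential topological complexity of coloured configuration spaces. It was known for labelled robots on orientable surfaces; see \cite{CF,GG} and the references there. For robots of a single colour we obtain the following.

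\begin{cor}\label{cor:braid}
Let $n\ge2$. Artin's braid group satisfies $\tc(B_n)=2n-3$. The braid group on $n$ strands of the torus has topological complexity $2n$, and that of a closed surface with $\chi<0$ has topological complexity $2n+2$.
\end{cor}

Bianchi and Recio-Mitter \cite{BR} computed $\tc$ for $B_3$ and for the braid groups of the annulus and of noncompact surfaces with $\chi<0$. For closed aspherical surfaces they left the three values $2n$, $2n+1$, $2n+2$. Their work and Bianchi's \cite{Bi} give $2n-3\le\tc(B_n)\le 2n-2$. Certain mixed braid groups were treated in \cite{GR}. It is remarked in \cite{BR} that the ordered and unordered values may always agree. Theorem \ref{thm:surf} confirms this for the surfaces in the table.

Our second result extends the theorem of \cite{CFW1} in dimension three and higher. Let $\zcl_r(N)$ be the cup-length of the kernel of the diagonal map $H^*(N^r)\to H^*(N)$, over any field.

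\begin{theorem}\label{thm:high}
Let $M$ be a connected smooth manifold of dimension $d\ge3$. Let the robots be labelled and the obstacles be coloured arbitrarily.
\begin{enumerate}
\item[(a)] If $m\ge3$, then $rn+m-3\le\tau(M;m,n)\le rn+m+n\tc_r(M)$.
\item[(b)] If $M=N\times\R$ with $N$ not contractible, then
\[n\zcl_r(N)+m\le\tau(M;m,n)\le rn\cat(N)+m.\]
\item[(c)] If $M=\R^d$ and $m\ge2$, then $\tau(M;m,n)$ equals $rn+m-1$ for $d$ odd and $rn+m-2$ for $d$ even.
\end{enumerate}
\end{theorem}

By (a), the asymptotic cost of an obstacle is one in every manifold. The bounds in (b) coincide whenever $\zcl_r(N)=r\cat(N)$. In dimension three this gives $\tau=rn+m$ for an open handlebody of genus at least two and for $\R^3-\{0\}$, and $\tau=2rn+m$ for $\Sigma_g\times\R$ with $g\ge2$. For $r=2$ and indistinguishable obstacles, Arora and Daundkar \cite{AD} proved (c) for odd $d$ and left two possible values for even $d\ge4$. Part (c) decides between them.

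One might hope that the colouring is irrelevant on every surface. Section \ref{sec:sphere} shows that this is false on the sphere. We do not determine $\tau$ for the sphere without a distinguished obstacle, or for the projective plane, the M\"obius band and the Klein bottle. For a general manifold of dimension $d\ge3$ we obtain only the bounds in (a).

\section{Parametrised motion planning with coloured objects}\label{sec:def}

Let $M$ be a connected smooth manifold without boundary, of dimension $d\ge2$, and let $F(M,k)$ be its ordered configuration space. Let $H$ and $K$ be the groups of colour-preserving permutations of the obstacles and of the robots. Forgetting the robots gives a locally trivial fibration
\[p\colon E=F(M,m+n)/(H\times K)\longrightarrow B=F(M,m)/H.\]
Its fibre $X=X_o$ over $o\in B$ is $F(M-o,n)/K$. Let $Y=E\times_B\dots\times_BE$, with $r$ factors. A point of $Y$ is written $(o;z^1,\dots,z^r)$. It consists of obstacles $o_i$ and, for each $s$, robots $z^s_j$. Let $E^I_B$ be the space of paths contained in a fibre of $p$. Evaluation at $r$ equally spaced times is a fibration $\Pi\colon E^I_B\to Y$ with fibre $(\Omega X)^{r-1}$.

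\begin{definition}[\cite{CFW1,FP1}]\label{def}
The number $\tau=\tau(M;m,n)$ is $\secat(\Pi)$, the least $k$ such that $Y$ is covered by $k+1$ open sets admitting sections of $\Pi$.
\end{definition}

We use the following standard facts; see \cite{Sch} for the first three.

\smallskip
(S1) Sectional category does not increase under pull-back. Hence lower bounds need only be proved for labelled obstacles. By freezing $k$ obstacles we also get $\tau(M;m,n)\ge\tau(M-\{k\text{ points}\};m-k,n)$, with labelled obstacles on the right.

(S2) A fibration has sectional category at most $k$ if and only if the fibrewise join of $k+1$ copies of it has a section. The join of $k+1$ spaces which are $(c-2)$-connected (nonempty if $c=1$) is $((k+1)c-2)$-connected.

(S3) Call a cohomology class of $Y$, possibly with local coefficients, a \emph{zero-divisor} if it vanishes on the diagonal $E\subset Y$. If a product of $k$ zero-divisors is nonzero, then $\tau\ge k$.

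(S4) Let $U_0,\dots,U_a$ be an open cover of a paracompact space and let $k\ge a$. Then there are open sets $W_0,\dots,W_k$, each a disjoint union of open subsets of the $U_j$, such that every point lies in all but at most $a$ of them \cite{Os}. Indeed, take a subordinate partition of unity $f_0,\dots,f_a$ and distinct numbers $t_i\in(0,1)$, and let $W_i$ be the set where no partial sum $f_0+\dots+f_j$ equals $t_i$. Requiring these sums to differ from $t_i$ by at least a fixed small amount gives closed subsets of the $W_i$ with the same covering property.

\section{Upper and lower bounds}

Write $\cd$ for cohomological dimension with local coefficients.

\begin{prop}\label{prop:cd}
One has $\cd Y\le(d-1)(rn+m)+e$. Here $e=0$ if $M$ is noncompact, $e=1$ if $M$ is closed and $m\ge1$, and $e=r$ if $M$ is closed and $m=0$. If $M=\R^d$ and $m\ge1$, one may take $e=1-d$.
\end{prop}

\begin{proof}
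For labelled objects, $Y$ is an iterated bundle with $rn+m$ fibres, each of which is $M$ with some points removed. A noncompact connected $d$-manifold has $\cd\le d-1$, so the Serre spectral sequence gives the bounds. In general, the labelled space is a finite cover of $Y$. Since $\cd Y$ is finite, the transfer is surjective in degree $\cd Y$, and the same bounds follow.
\end{proof}

Symmetry improves the dimension bound. The action need not be free, provided its fixed sets are connected. For related uses of symmetry see \cite{FO,GR}.

\begin{prop}\label{prop:equiv}
Let a compact Lie group $G$ act smoothly on $M$. Suppose that $Y$ is $G$-homotopy equivalent to a $G$-CW complex $Z$ with cells $G/L\times D^j$, where $j\le k$ and $L$ is finite. Suppose that $X_o^L$ is empty or path-connected for every finite $L\subset G$ and every $o\in B^L$. Then the fibrewise join of $k+1$ copies of $\Pi$, pulled back to $Z$, has an equivariant section. In particular, $\tau\le k$.
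\end{prop}

\begin{proof}
The map $E^L\to B^L$ is locally trivial, because nearby $L$-invariant obstacle configurations differ by an $L$-equivariant isotopy. Hence $\Pi^L\colon(E^I_B)^L\to Y^L$ is a fibration. Its fibres are nonempty, by the assumption on $X_o^L$. The $L$-fixed part of the join is the join of $k+1$ copies of $\Pi^L$, so its fibres are $(k-1)$-connected. A section of it over $\partial D^j$ therefore extends over $D^j$ when $j\le k$. This constructs the equivariant section cell by cell. Now apply (S2).
\end{proof}

For lower bounds we use the covering of $Y$ formed by the path components of the fibres of $\Pi$. Its fibre $\cS$ is the set of tuples $(\gamma_2,\dots,\gamma_r)$, where $\gamma_s$ is a homotopy class of paths in $X_o$ from $z^1$ to $z^s$. A local section of $\Pi$ gives a local section of this covering.

A \emph{test family} is a map $Y'\to Y$ from a connected aspherical manifold which lifts to the space of labelled objects. The group $A=\pi_1(Y')$ acts on $\cS$. By (S1) and (S2),
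\begin{equation}\label{eq:join}
\tau\le k\quad\Longrightarrow\quad\text{there is an $A$-map }EA\to\cS^{*(k+1)},
\end{equation}
where $\cS^{*(k+1)}$ is the join of $k+1$ copies of $\cS$, a $k$-dimensional simplicial complex.

An element $a\in A$ determines pure braids $a^1,\dots,a^r$, where $a^s$ is traced by $(o,z^s)$. If $a$ fixes $(\gamma_2,\dots,\gamma_r)$, then $a^1\simeq\gamma_sa^s\gamma_s^{-1}$ in $E$. Lifting this relation to $F(M,m+n)$ gives the following \emph{matching principle}.

\begin{quote}
If $a$ fixes an element of $\cS$, then $a^1$ is conjugate to each $a^s$ after relabelling the robots of $z^s$, but not the obstacles. The same holds for corresponding subsets of strands.
\end{quote}

The next bound is that of Grant, Lupton and Oprea \cite{GLO}; see \cite{Gr} for the parametrised case.

\begin{prop}\label{prop:free}
If $A$ acts freely on $\cS$, then $\tau\ge\cd A$.
\end{prop}

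\begin{proof}
The join in \eqref{eq:join} is a free $A$-complex, so it maps equivariantly back to $EA$. Thus $BA$ is dominated by a $k$-dimensional complex.
\end{proof}

On closed surfaces our test families do not act freely, and we need a refinement. The idea of isolating the points with nontrivial isotropy is modelled on Dranishnikov's work on hyperbolic groups \cite{Dr}.

Let $S$ be a closed surface with $\chi(S)<0$, with a hyperbolic metric. Put $\pi=\pi_1(S)$ and $Q=\pi_1F(S,2)$. The space $F(S,2)$ is aspherical and $\cd Q\le3$. Let $U\subset F(S,2)$ be a tubular neighbourhood of the diagonal with the diagonal removed, and let $Q_0\subset Q$ be the image of $\pi_1(U)$. The $Q$-set $\cA=Q/Q_0$ is the set of homotopy classes of paths in $F(S,2)$ from $U$ to the base point.

\begin{prop}\label{prop:closed}
Let a test family $Y'$ fibre over $F(S,2)$ with a connected aspherical fibre whose fundamental group is $T$. Assume that
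\begin{enumerate}
\item $H^k(T;\F_2)=\F_2$ and $H^j(T;\F_2)=0$ for $j>k$;
\item $T$ acts freely on $\cS$;
\item there is a map $\cS\to\cA$ equivariant with respect to $A\to A/T=Q$.
\end{enumerate}
Then $\tau\ge k+3$.
\end{prop}

\begin{proof}
\emph{Step 1: fixed sets.} Let $\rho\colon Q\to\pi\times\pi$ be induced by inclusion. The group $\pi\times\pi$ acts on $\pi$ by $(g,h)x=gxh^{-1}$. Since $\rho(Q_0)$ is the diagonal subgroup, there is an equivariant map $\cA\to\pi$.

Let $\Phi=\pi_1(S-\mathrm{pt})$ be the kernel of the first component of $\rho$, and let $c\in\Phi$ be the loop around the puncture. Then $Q=\Phi Q_0$ and $\Phi\cap Q_0=\langle c\rangle$, so $\cA=\Phi/\langle c\rangle$ as a $\Phi$-set. The group $\Phi$ is free and $c$ is not a proper power, so $\langle c\rangle$ is malnormal in $\Phi$. Hence a nontrivial element of $\ker\rho\subset\Phi$ fixes at most one element of $\cA$.

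Call a coset of a maximal cyclic subgroup of $\pi$ a \emph{line}. Every nontrivial element of $\pi$ lies in a unique maximal cyclic subgroup. This subgroup is its centraliser and is self-normalising. Consequently two distinct points of $\pi$ lie on exactly one line, and the fixed set of a nontrivial element of $\pi\times\pi$ is empty or a line. We conclude:
\begin{equation}\label{eq:line}
\text{if $1\ne q\in Q$, the image of $\cA^q$ in $\pi$ is contained in a line.}
\end{equation}

\emph{Step 2: a cohomology class.} Let $\cG$ be the incidence graph of points and lines. In $\pi\times\pi$, its vertex stabilisers are isomorphic to $\pi$ or $\Z^2$, and its edge stabilisers to $\Z$. So the Borel construction $\cG_{h(\pi\times\pi)}$ has $\cd\le2$. In $Q$, the vertex stabilisers have $\cd\le3$. The edge stabilisers are extensions of $\Z$ by the free group $\ker\rho$, and have $\cd\le2$. So $\cd\cG_{hQ}\le3$.

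Use $\F_2$ coefficients. The kernel of $H^3(S\times S)\to H^3(F(S,2))$ is the image of $H^3(S\times S,F(S,2))\cong H^1(S)$. Since $\dim H^3(S\times S)=2\dim H^1(S)>0$, there is a nonzero $u_0\in H^3(Q)$ pulled back from $\pi\times\pi$. It vanishes on $\cG_{hQ}$, because it is pulled back there through $\cG_{h(\pi\times\pi)}$. By (1) and the Serre spectral sequence, there are compatible isomorphisms
\[H^{k+3}(A)\cong H^3(Q),\qquad H^{k+3}(\cG_{hA})\cong H^3(\cG_{hQ}).\]
Thus $u_0$ gives a nonzero class $u\in H^{k+3}(A)$ which vanishes on $\cG_{hA}$.

\emph{Step 3: the contradiction.} Suppose $\tau\le k+2$, and let $J=\cS^{*(k+3)}$. The group $A$ preserves each factor of the join, so the stabiliser of a simplex fixes it pointwise. Let $J_0\subset J$ be the subcomplex of simplices with nontrivial stabiliser. By (2), such a stabiliser injects into $Q$. By (3) and \eqref{eq:line}, the vertices of a simplex of $J_0$ map either to a single point of $\pi$, or to at least two points of a unique line. Send the simplex to that point or that line. This is an equivariant map from the face poset of $J_0$ to the incidence poset, so it gives an $A$-map $J_0\to\cG$.

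Hence $u$ vanishes on $(J_0)_{hA}$. All cells of $J$ outside $J_0$ are free and have dimension at most $k+2$, so $H^{k+3}(J_{hA},(J_0)_{hA})=0$. Therefore $u$ vanishes on $J_{hA}$. But \eqref{eq:join} provides a section of $J_{hA}\to BA$, so $u=0$, a contradiction.
\end{proof}

\section{Motion planning for one robot and three indistinguishable obstacles on the sphere}\label{sec:sphere}

This example shows that the connectivity assumption in Proposition \ref{prop:equiv} matters, and that the condition on the sphere in Theorem \ref{thm:surf} cannot be dropped. Take $M=S^2$, $r=2$, $n=1$ and $m=3$. For labelled obstacles, Theorem \ref{thm:surf} gives $\tau=2$. We claim that $\tau\ge3$ for indistinguishable obstacles.

Place the obstacles at the vertices of an equilateral triangle on the equator, and place $z^1$ and $z^2$ at the two poles. The orbit of this point of $Y$ is $SO(3)/\mu_3$, where $\mu_3$ is the cyclic group of order three. The group $\mu_3$ acts freely on the set $\cS$ of homotopy classes of paths between the poles in $S^2-o$. Otherwise its generator would lift to an orientation-preserving isometry of the hyperbolic plane, of order three, with two fixed points.

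If $\tau\le2$, then (S1) and (S2) give a $\mu_3$-map from $SO(3)$ to the free $2$-complex $\cS^{*3}$. The classifying map $SO(3)/\mu_3\to B\mu_3$ then factors through a $2$-complex. This is impossible: $SO(3)/\mu_3$ is a lens space with fundamental group $\Z/6$, and the classifying map is nonzero on $H^3(\,\cdot\,;\F_3)$.

\section{Collision-free motion of coloured robots on a surface}

In this section we prove Theorem \ref{thm:surf}. Corollary \ref{cor:braid} is the case $r=2$, $m=0$ with one colour, since the configuration spaces are then aspherical.

\subsection*{Upper bounds}
If $\chi(S)<0$, the stated value is the bound of Proposition \ref{prop:cd}. It is at least $2$, so (S2) and obstruction theory give $\tau$ the same upper bound. For the other surfaces we use the equivariant form of the Andreotti--Frankel theorem \cite{AF}.

\begin{lemma}\label{lem:AF}
Let a finite group $C$ act algebraically on a smooth affine variety $V$ of complex dimension $k$. Then $V$ is $C$-homotopy equivalent to a $C$-CW complex of dimension at most $k$.
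\end{lemma}

\begin{proof}
Embed $V$ equivariantly as a closed subvariety of a unitary representation. The function $|z|^2$ on $V$ is invariant, proper and strictly plurisubharmonic. It has finitely many critical values, so its critical set is compact. By the density of invariant Morse functions \cite{Was}, a small compactly supported invariant perturbation makes its critical points nondegenerate. The function remains strictly plurisubharmonic, so all indices are at most $k$. Equivariant Morse theory \cite{Was} builds $V$, up to $C$-homotopy, from pieces $C\times_LD(W)$, where $D(W)$ is the unit disc of a real representation of $L$ of dimension at most $k$. Each piece has an equivariant triangulation.
\end{proof}

\emph{The plane.} Let $G=S^1$ act on $\C$ by rotation. If $m\ge1$, translate all objects so that the barycentre of the obstacles is $0$. If $m=0$, translate each $z^s$ so that its barycentre is $0$. This retracts $Y$ equivariantly onto a smooth affine variety $Y^\circ$, a free finite quotient of a hyperplane complement. Its dimension is $rn+m-1$ or $r(n-1)$, respectively. Define $\delta\colon Y^\circ\to\C^*$ by
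\[
\delta=\prod_{i\ne j}(o_i-o_j)\ \ (m\ge2),\qquad
\delta=\prod_jz^1_j\ \ (m=1),\qquad
\delta=\prod_{i\ne j}(z^1_i-z^1_j)\ \ (m=0).
\]
This function is homogeneous of some degree $e>0$. Thus $V=\delta^{-1}(1)$ is smooth and affine, and
\[Y^\circ\cong\C^*\times_{\mu_e}V\simeq S^1\times_{\mu_e}V,\]
where $\mu_e$ is the group of $e$-th roots of unity. Lemma \ref{lem:AF} gives the complex required by Proposition \ref{prop:equiv}, with $k=\dim_\C Y^\circ-1$. This is the value in the table.

It remains to check the fixed sets. Let $L\subset S^1$ have order $q\ge2$. An $L$-invariant coloured configuration consists of monochromatic free orbits and possibly a robot at the origin. A colour occupies the origin exactly when the number of its robots is not divisible by $q$. So $X_o^L$ is empty or is a coloured configuration space of the connected surface $(\C^*-o)/L$. In the latter case it is path-connected.

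\emph{The annulus.} Take $S=\C^*$, $Y^\circ=Y$ and $\delta=\prod_io_i\prod_jz^1_j$. The same argument gives $k=rn+m-1$.

\emph{The torus.} Let $S=G$ be an elliptic curve, acting on itself. A finite subgroup $L$ acts freely, so $X_o^L$ is again empty or path-connected. If $m\ge1$, then $Y=G\times_{G[m]}V$, where $G[m]$ is the $m$-torsion subgroup and $V=\{\sum o_i=0\}$. For labelled objects, translation by $-o_1$ makes $V$ a finite cover of the complement of a divisor in $(G-0)^{rn+m-1}$. Hence $V$ is smooth and affine, and so is its coloured quotient. We get $k=rn+m-1$.

If $m=0$, the same reasoning gives $X=G\times_{G[n]}V_0$ with $V_0$ smooth and affine of dimension $n-1$. So $Y=X^r$ is equivalent to a $G^r$-CW complex with cells $G^r/L\times D^j$, where $L$ is finite and $j\le r(n-1)$. Under the diagonal action, each $G^r/L$ is a closed $G$-manifold with orbit space of dimension $2r-2$. Subdividing these orbits into $G$-cells gives $k=r(n-1)+2r-2=rn+r-2$.

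\emph{The sphere.} Put the distinguished obstacle at $\infty$. This identifies $\Pi$ with $SO(3)\times_{S^1}\Pi'$, where $\Pi'$ is the fibration for the plane with $m-1$ obstacles. The equivariant section of the join, constructed above for the plane, induces a section over $SO(3)\times_{S^1}Z\simeq Y$. Thus $\tau(S^2;m,n)$ is at most the value in the table for the plane with $m-1$ obstacles. The reverse inequality will follow from (S1) and the lower bound for the plane.

\subsection*{Lower bounds with obstacles}
From now on $S$ is aspherical. A list of objects forms a \emph{planetary system} with centre $x$ if the first is at $x$ and the others lie on small concentric circles about $x$, of increasing radii. For fixed $x$, the planetary systems of $k+1$ objects form a $k$-torus.

Along a loop in this torus, two of the objects trace a null-homotopic loop in $F(S,2)$ if and only if the outer one makes zero turns. Indeed, the inner one can be moved to the centre, and a circle about $x$ has infinite order in $\pi_1(S-x)\subset\pi_1F(S,2)$. In particular, the fundamental group of the torus injects into the pure braid group.

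\emph{Noncompact surfaces with $\chi<0$, and any $m\ge0$.} Choose disjoint two-sided simple closed curves $\alpha,\beta$ such that $\alpha^i$ is freely homotopic to $\beta^j$ only if $i=j=0$. For instance, give $S$ a hyperbolic metric with funnel ends and take two disjoint simple closed geodesics, replacing a one-sided geodesic by the boundary of its neighbourhood.

Let the objects
\begin{equation}\label{eq:planets}
o_1,\ z^1_1,\dots,z^1_n,\ o_2,\dots,o_m
\end{equation}
form a planetary system whose centre runs along $\alpha$; omit the obstacles if $m=0$. For each $s\ge2$, let the robots of $z^s$ run along $n$ parallel copies of $\beta$. This test family is a torus of dimension $rn+m$.

Suppose that $a\in A$ fixes an element of $\cS$. By the matching principle for single strands, the centre makes zero turns along $\alpha$, and the robots of $z^2,\dots,z^r$ make zero turns along $\beta$. So we may assume that all of these are stationary. If $m=0$, then $a^1$ is conjugate to the trivial braid, and $a=1$. If $m\ge1$, each pair $(o_i,z^2_j)$ traces a null-homotopic loop, and hence so does each pair $(o_i,z^1_j)$. The pairs $(o_1,z^1_j)$ show that the robots of $z^1$ make zero turns. The pairs $(o_i,z^1_1)$ show the same for $o_2,\dots,o_m$. Thus $a=1$, and Proposition \ref{prop:free} gives $\tau\ge rn+m$.

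\emph{The plane, annulus and torus, with $m>\chi(S)$.} Freeze $\chi(S)+1$ obstacles. Their complement is noncompact with Euler characteristic $-1$. By (S1) and the previous case, $\tau\ge rn+m-\chi(S)-1$, as required. The plane with $m=1$ reduces in the same way to the annulus with $m=0$, treated below.

\emph{Closed surfaces with $\chi<0$ and $m\ge1$.} For $(x,y)\in F(S,2)$, let \eqref{eq:planets} be a planetary system with centre $x$, and let $z^2$ be a planetary system with centre $y$. For $s\ge3$, let the robots of $z^s$ move independently on the same circles as those of $z^1$. Choose the radii continuously and so small that the systems at $x$ and $y$ lie in disjoint discs, and all pairs of distinct points in either disc belong to $U$. This test family is a bundle over $F(S,2)$ whose fibre is a torus of dimension
\[k=(n+m-1)+(n-1)+(r-2)n=rn+m-2.\]

Suppose that $a\in T$ fixes an element of $\cS$. The pairs $(o_i,z^2_j)$ stay in disjoint discs, so they trace null-homotopic loops. As above, the objects \eqref{eq:planets} make zero turns, and $a^1=1$. Then every $a^s$ is trivial, and $a=1$. This proves condition (2) of Proposition \ref{prop:closed}.

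For condition (3), take $(\gamma_2,\dots,\gamma_r)\in\cS$. Along $\gamma_2$, follow the stationary obstacle $o_1$ and the robot starting at $z^1_1$. Then slide that robot radially to $y$. This gives a path in $F(S,2)$ from $U$ to $(x,y)$. The construction is continuous over $Y'$, so it defines an equivariant map $\cS\to\cA$. Hence $\tau\ge k+3=rn+m+1$.

\subsection*{Lower bounds without obstacles}
Now $m=0$. For the annulus and the torus we extend the test families of \cite{BR}.

On the annulus, let $z^2$ be a planetary system with fixed centre, and let the robots of every other $z^s$ run along parallel core circles. On the torus, let the robots of $z^1$ run along parallel meridians and those of $z^2$ along parallel longitudes; for $s\ge3$ let $z^s$ be a planetary system with arbitrary centre. These families are tori of dimensions $rn-1$ and $rn+r-2$. If $a$ fixes an element of $\cS$, comparing the homology classes of the strands of $a^1$ and $a^2$ gives $a^1=1$. Then all $a^s$ are trivial, and $a=1$. Proposition \ref{prop:free} gives the required bounds.

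For the plane and closed surfaces we construct abelian subgroups of the pure braid group $P_n$. Mark the points $1,\dots,n\in\C$. Let $c_j$ be a round circle enclosing $1,\dots,j$, and let $t_j$ be the Dehn twist about it. Let $v_j$ be the twist about a round circle enclosing $j-1$ and $j$. For $3\le j\le n$ put
\[f_j=t_{j-1}v_j^{-1}t_{j-1}.\]
The two curves involved fill the four-holed sphere between $c_{j-2}$ and $c_j$, whose other holes are $j-1$ and $j$. So $f_j$ is supported there and is pseudo-Anosov there \cite{Pe}. Define
\[A_n=\langle\, t_j\ (2\le j\le n),\ f_j\ (3\le j\le n)\ :\ j\equiv n \bmod 2\,\rangle\subset P_n.\]
These $n-1$ generators commute. A nontrivial monomial in them either has a pseudo-Anosov piece or is a nontrivial multitwist. Hence $A_n\cong\Z^{n-1}$. We regard $A_{n-1}$ as a subgroup of $P_n$ by adding a trivial strand.

\begin{lemma}\label{lem:parity}
Let $S$ be the plane or a closed surface with $\chi(S)<0$, and place the marked points in a disc in $S$. Then $A_n$ and $A_{n-1}$ inject into the braid group $B_n(S)$, and no nontrivial element of $A_{n-1}$ is conjugate in $B_n(S)$ to an element of $A_n$.
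\end{lemma}

\begin{proof}
Regard braids as mapping classes of $S$ with $n$ marked points. If $S$ is nonorientable, use their lifts to the orientation cover. Injectivity is clear for the plane. For closed $S$ it follows from the description of the monomials above. Since $A_1$ is trivial, we may assume $n\ge3$.

We use canonical reduction systems \cite{BLM}. The canonical system of a mapping class is natural under conjugation. It is contained in any system of curves which splits the class into periodic and pseudo-Anosov pieces, and it is nonempty for a reducible class of infinite order.

For an element of $A_n$, the canonical system consists of curves $c_j$ with $j\equiv n\bmod2$. A nontrivial element of $A_{n-1}$ has infinite order and preserves the essential curve $c_{n-1}$. Its canonical system is therefore nonempty, and consists of curves $c_j$ with $j\equiv n-1\bmod2$. Conjugation preserves the number of marked points in the disc bounded by such a curve, so the two elements cannot be conjugate.
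\end{proof}

For the plane, take a torus mapping to $F(\C,n)^r$ with fundamental group $A_{n-1}\times A_n^{r-1}$. By Lemma \ref{lem:parity} and the matching principle it acts freely on $\cS$. Hence $\tau\ge(n-2)+(r-1)(n-1)=rn-r-1$. For $r=2$ this recovers the lower bound of \cite{BR,Bi}.

Finally, let $S$ be closed with $\chi(S)<0$. Let $C_n\simeq(S^1)^{n-1}$ be the covering of $F(\C,n)$ with group $A_n$. Complex conjugation inverts $t_j$ and $v_j$. It also inverts $f_j$, which is a palindrome. Moreover $A_n$ contains the full twist $t_n$. Hence the action of $O(2)$ on $F(\C,n)$ lifts to $C_n$. Form the bundle over $S$ with fibre $C_n$ associated with the frame bundle. A point of this bundle over $w\in S$ determines a configuration near $w$: shrink $T_wS$ radially into a small disc and apply the exponential map. Call such a point an \emph{$n$-cluster} at $w$.

For $(x,y)\in F(S,2)$, let $z^2$ consist of an $(n-1)$-cluster at $x$ and one robot at $y$. For each $s\ne2$, let $z^s$ be an $n$-cluster at an arbitrary point of $S$. Take the clusters so small that the one at $x$ lies in a disc avoiding $y$, and any two robots of a cluster form a point of $U$. This family fibres over $F(S,2)$. Its fibre is the product of $C_{n-1}$ with $r-1$ bundles over $S$ with fibre $C_n$. So condition (1) of Proposition \ref{prop:closed} holds with
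\[k=(n-2)+(r-1)(n+1)=rn+r-3.\]

Suppose that $a\in T$ fixes an element of $\cS$. Then $a^2\in A_{n-1}$, and all its strands are null-homotopic in $S$. By the matching principle, the centres of the other clusters trace null-homotopic loops. So $a^s\in A_n$ for $s\ne2$, and Lemma \ref{lem:parity} gives $a=1$. This is condition (2).

For (3), follow along $\gamma_2$ the two robots which end at $z^2_1$ and at $y$. They start in one cluster, hence in $U$. Sliding the first to $x$ gives an equivariant map $\cS\to\cA$, as before. Thus $\tau\ge rn+r$, and Theorem \ref{thm:surf} is proved. \qed

\section{Collision-free motion of labelled robots in dimension three and higher}

In this section we prove Theorem \ref{thm:high}.

\subsection*{Arbitrary manifolds}
The upper bound in (a) separates the topology of $M$ from that of the collisions, in the spirit of \cite{FGLO}. Let $P'\to Y$ be the pull-back of the evaluation fibration $(M^n)^I\to(M^n)^r$ under the map forgetting the obstacles. By the product inequality, its sectional category is at most $a=n\tc_r(M)$. The fibration $\Pi$ factors as $P=E^I_B\to P'\to Y$. The space $X$ is obtained from $M^n$ by removing submanifolds of codimension $d$, so $X\to M^n$ is $(d-1)$-connected. Hence $P\to P'$ is $(d-2)$-connected. Up to homotopy, we may assume that $P\subset P'\subset Y$ is a CW triple in which all cells of $P'-P$ have dimension at least $d-1$.

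By Proposition \ref{prop:cd} and Wall's theorem \cite{Wall}, there is a homotopy equivalence $h\colon Y_0\to Y$ from a complex of dimension at most $D=(d-1)(rn+m)+1$. Put $k=a+rn+m$. By (S4), there are open sets $W_0,\dots,W_k\subset Y_0$ on which $h$ deforms into $P'$, and closed subsets $W_i'\subset W_i$ such that each point lies in all but at most $a$ of the $W_i'$. Cutting off these deformations gives maps $h_i\simeq h$ with $h_i(W_i')\subset P'$.

The map $(h_0,\dots,h_k)$ takes values in the subcomplex of $Y^{k+1}$ where at least $rn+m+1$ coordinates lie in $P'$. A cell of this subcomplex with no coordinate in $P$ has dimension at least $(d-1)(rn+m+1)$, which exceeds $D$ because $d\ge3$. After cellular approximation within this subcomplex, the sets $h_i^{-1}(P)$ therefore cover $Y_0$. On a neighbourhood of each of them, $h$ deforms into $P$. Thus $\tau\le k$.

For the lower bound, label the obstacles and work in a coordinate ball of $M$. Freeze $o_1,o_2,o_3$ in it, and restrict $o_4,\dots,o_m$ to small concentric spheres about $o_1$. For $i\ne3$, the locus where $z^s_j$ lies on the segment $[o_i,o_3]$ is a closed submanifold of codimension $d-1$ in the restricted space. Let $\eta^s_{ij}$ be its dual class modulo $2$. The differences $\eta^s_{ij}-\eta^{s'}_{ij}$ are zero-divisors.

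Now restrict the robots of $z^1$ to concentric spheres about $o_1$, inside those of the obstacles. Restrict the robots of each $z^s$, $s\ge2$, to small concentric spheres about $o_2$. We obtain a product of $rn+m-3$ spheres $S^{d-1}$. Counting intersections with each factor shows that
\[\eta^1_{1j}-\eta^2_{1j},\qquad \eta^s_{2j}-\eta^1_{2j}\ \ (s\ge2),\qquad \eta^1_{i1}-\eta^2_{i1}\ \ (i\ge4)\]
restrict to the generators of the spheres of $z^1_j$, $z^s_j$ and $o_i$, respectively. Their product is nonzero, and (S3) completes the proof of (a).

\subsection*{Products with a line}
Let $M=N\times\R$ and $\ell=\cat(N)$, allowing $\ell=0$ for now. We call the $\R$-coordinate of an object its height and the $N$-coordinate its projection. Put $q=rn+m$ and
\begin{equation}\label{eq:k}
k=\max_{1\le\kappa\le rn}(q-\kappa+\kappa\ell)=
\begin{cases}rn\ell+m&\text{if }\ell\ge1,\\ rn+m-1&\text{if }\ell=0.\end{cases}
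\end{equation}
We construct a planner with $k+1$ rules. Like the Euclidean planner of \cite{FW}, it is governed by coincidences among projections, but here they are measured at $k+1$ different scales.

Give $N$ a complete Riemannian metric. By (S4) there are open sets $U_0,\dots,U_k\subset N$, each contractible in $N$ to a fixed base point, such that every point lies in all but at most $\ell$ of them. The tangent bundle is trivial over $U_i$; choose a unit vector field $\xi_i$ there. Choose a positive continuous function $\lambda$ on $Y$, so small that:
\begin{itemize}
\item $n\lambda$ is less than the injectivity radius at the projection of each robot;
\item for each $s$, any two objects of $(o,z^s)$ are more than $2n\lambda$ apart in $M$;
\item the ball of radius $2nq\lambda$ about the projection of each robot is contained in all but at most $\ell$ of the $U_i$.
\end{itemize}
Put $\varepsilon_i=(4nq)^{-i}\lambda$. Let $W_i\subset Y$ be the open set on which all robots project into $U_i$ and no two of the $q$ projections are at a distance lying in $[\varepsilon_i,2n\varepsilon_i]$.

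\emph{Each $W_i$ admits a section.} For each $s$, move $z^s_j$ horizontally by the distance $j\varepsilon_i$ along the geodesic with initial direction $\xi_i$. No collision occurs, by the choice of $\lambda$. Suppose that a robot now had the same projection as an obstacle or another robot of $z^s$. By the triangle inequality, their original projections would be at a distance in $[\varepsilon_i,2n\varepsilon_i]$, which is excluded. So we can raise robot $j$ vertically to the height $h+j$, where $h$ is the greatest height of the $q$ objects. The robots are now at different heights, above all obstacles. Undo the horizontal displacement, and then follow the contraction of $U_i$ to the base point. This joins all the $z^s$ to one common configuration, continuously over $W_i$.

\emph{The $W_i$ cover $Y$.} Fix a point of $Y$. For $t>0$, form the graph on the $q$ objects in which two are joined if their projections are at distance at most $t$. Let $c(t)$ be the number of its components. Let $\kappa$ be the number of components which contain a robot when $t=2n\lambda$.

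If some distance lies in $[\varepsilon_i,2n\varepsilon_i]$, then $c(\varepsilon_i/q)>c(2n\varepsilon_i)$. The intervals $[\varepsilon_i/q,2n\varepsilon_i]$ are pairwise disjoint and lie in $(0,2n\lambda]$, and $c$ is nonincreasing. So this happens for at most $q-\kappa$ indices $i$. Each of the $\kappa$ components has diameter less than $2nq\lambda$, so it projects into all but at most $\ell$ of the $U_i$. Altogether at most $q-\kappa+\kappa\ell\le k$ indices are excluded. Hence the point lies in some $W_i$, and $\tau\le k$.

For the lower bound in (b), label the obstacles. Take $\zcl_r(N)$ classes on $N^r$ which vanish on the diagonal and have nonzero product. Pull them back to $Y$ along the projections of $(z^1_j,\dots,z^r_j)$, for each $j$. This gives $n\zcl_r(N)$ zero-divisors, whose product is the pull-back of a nonzero class $w\in H^*(N^{rn})$.

Let $\omega^s_i$ be the class of degree $d-1$ dual to the locus where $o_i$ is directly above $z^s_1$. Its coefficients are twisted by the orientation system of $N$ at the projection of $o_i$. The $m$ differences $\omega^1_i-\omega^2_i$ are zero-divisors.

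Put $z^s_j$ at height $(s-1)n+j$, with arbitrary projection. Put the obstacles on concentric geodesic spheres about $z^1_1$, of radii less than $1/2$. This family is a bundle over $N^{rn}$ with fibre $(S^{d-1})^m$. On it the classes $\omega_i^2$ vanish, since $z^2_1$ is higher than all obstacles. The product $\omega^1_1\cdots\omega^1_m$ is dual to the section where all obstacles are directly above $z^1_1$. Integration along the fibre therefore takes the product of all our zero-divisors to $\pm w\ne0$. By (S3), $\tau\ge n\zcl_r(N)+m$. This proves (b).

\subsection*{Euclidean spaces}
The lower bounds in (c) follow by (S1) from the labelled values \cite{FP1,FP2} quoted in the introduction. The upper bound for odd $d$ is \eqref{eq:k} with $N=\R^{d-1}$.

Let $d\ge4$ be even, and let $S^1$ act on $\R^d=\C^{d/2}$ by scalars. Retract $Y$ onto the submanifold $Y^\circ$ where the barycentre of the obstacles is $0$, and let $\Delta\subset Y^\circ$ be the diagonal. The robots are labelled, so a point with nontrivial isotropy has all its robots at the origin and lies in $\Delta$. Straight-line motions give an equivariant section of $\Pi$ over a thin closed invariant tubular neighbourhood of $\Delta$. Let $W$ be the complement of its interior. The circle acts freely on $W$.

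Put $D=(d-1)(rn+m-1)$. The proof of Proposition \ref{prop:cd} gives $\cd Y^\circ\le D$ and $\cd\Delta\le(d-1)(n+m-1)<D$. By excision, $H^j(W,\partial W)=0$ for $j>D$, for every coefficient system defined on $Y^\circ$.

The space $X$ is $(d-2)$-connected, so the fibrewise join of $rn+m-1$ copies of $\Pi$ has $(D-2)$-connected fibres. The obstructions to extending our section to an equivariant section of this join lie in the groups $H^j(W/S^1,\partial W/S^1)$ with $j\ge D$. Their coefficients are homotopy groups of the fibres, so their lifts to $W$ extend over $Y^\circ$. In the Gysin sequence
\[H^{j+1}(W,\partial W)\to H^j(W/S^1,\partial W/S^1)\to H^{j+2}(W/S^1,\partial W/S^1)\]
the first group vanishes for $j\ge D$. Each obstruction group therefore injects into cohomology groups of arbitrarily high degree. Since $W/S^1$ is finite-dimensional, all of them vanish. By (S2), $\tau\le rn+m-2$. This completes the proof of Theorem \ref{thm:high}. \qed

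\end{document}
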